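\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\from}{\colon}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Energy-minimizing cones and contact harmonic graphs]{Energy-minimizing cones and contact harmonic graphs in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Young introduced an intrinsic Dirichlet energy for graphs in the Heisenberg group, constructed singular cones that minimize it, and characterized its critical points under contact variations. We give short, elementary proofs of both theorems. Each cone is calibrated by a maximum of linear functions on the plane, and after smoothing this maximum, minimality follows by completing a square. The first variation is obtained by differentiating a formula for the slope of the deformed graph. Neither proof uses geometric measure theory.
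\end{abstract}

\maketitle

\section{Introduction}

An area-minimizing surface in the three-dimensional Heisenberg group $\HH$ can be singular along a curve \cite{Pauls,CHY}, and the cones of Nicolussi Golo and Ritor\'e \cite{GR} show that infinitely many such curves can meet at a point. To model these singularities in nearly flat surfaces, Young \cite{Young} introduced the intrinsic Dirichlet energy. He proved that it has minimizing cones with the same kinds of singularities, and he found the equations satisfied by its critical points. The purpose of this paper is to give simpler proofs of these two theorems.

To state them, we need some notation. We take $\HH$ to be $\R^3$ with the product
$$(x,y,z)\cdot(x',y',z')=\Big(x+x',\,y+y',\,z+z'+\frac{xy'-yx'}{2}\Big).$$
Let $V_0$ be the $xz$--plane, with Lebesgue measure $\mu$, and let $Y^t=(0,t,0)$. The \emph{intrinsic graph} $\Gamma_f$ of a function $f$ on an open set $U\subset V_0$ is the image of the map $\Psi_f(v)=v\cdot Y^{f(v)}$. We put $\nabla_f=\partial_x-f\partial_z$ and interpret $\nabla_ff$ as the distribution $\partial_xf-\frac12\partial_z[f^2]$. For intrinsic Lipschitz $f$ (see Section~\ref{sec:prelims}), this is a locally bounded function, and the \emph{intrinsic Dirichlet energy} is
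$$E_U(f)=\frac12\int_U(\nabla_ff)^2\ud\mu.$$
By the \emph{ray} of slope $k$ from a point $q\in\HH$, we mean $\{q\cdot(r,kr,0):r\ge0\}$.

\begin{thm}[{\cite[Thm.~1.2]{Young}}]\label{thm:cones}
Let $\alpha>0$, and let $K$ be obtained from $[-\alpha,\alpha]$ by removing finitely or countably many disjoint nonempty open subintervals $I_i=(m_i-\delta_i,m_i+\delta_i)$, $i\ge1$. Let $R_i$ be the ray of slope $m_i$ from the origin. Let $R_0$ be the negative $x$--axis, and put $m_0=0$, $\delta_0=\alpha$. Let $\Lambda_K$ be the union of
\begin{enumerate}
\item the rays from the origin with slopes in $K$, and
\item for each $i\ge0$, the half-line $R_i$ and the rays of slopes $m_i\pm\delta_i$ from all of its points.
\end{enumerate}
Then $\Lambda_K$ is an entire intrinsic Lipschitz graph, and it is scale-invariant and energy-minimizing.
\end{thm}

A graph is \emph{contact harmonic} if its energy is stationary under the contact flows that preserve the class of intrinsic graphs (Definition~\ref{def:harmonic}). For a smooth function $w$, let
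\begin{align*}
\Delta_fw&=\nabla_f[\partial_xw]-f\nabla_f[\partial_zw]-\nabla_ff\cdot\partial_zw,\\
B_2(f,w)&=-\Delta_fw\cdot\nabla_ff+\tfrac12(\nabla_ff)^2\cdot\partial_zw,\\
B_1(f,w)&=fB_2(f,w)-\tfrac32(\nabla_ff)^2\cdot\nabla_fw.
\end{align*}
For smooth $f$, the product rule gives $\Delta_fw=\nabla_f^2w$.

\begin{thm}[{\cite[Thm.~1.5]{Young}}]\label{thm:harmonic}
An intrinsic Lipschitz graph $\Gamma_f$ is contact harmonic on an open set $U\subset V_0$ if and only if
$$\int_UB_1(f,w)\ud\mu=\int_UB_2(f,w)\ud\mu=0\qquad\text{for all }w\in C_c^\infty(U).$$
For smooth $f$, contact harmonicity on $U$ is equivalent to the equation
$$2\partial_zf\cdot\nabla_f^2f-\nabla_f^3f=0.$$
\end{thm}

The only earlier proofs we know of are those in \cite{Young}. There, Theorem~\ref{thm:cones} is deduced from a calibration criterion, whose proof stretches the graphs and recovers the energy from an expansion of their area. This uses the area formula and the rectifiability theory of sets of finite perimeter in $\HH$. The calibration is then glued together from wedges, as in \cite{GR}, and the case of infinitely many intervals is reached by a limit.

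We work instead with the function
\begin{equation}\label{eq:S}
S_K(x,y)=\max_{k\in K}\ell_k(x,y),\qquad \ell_k(x,y)=ky-\frac{k^2}{2}x.
\end{equation}
Along a line of slope $p$, the function $\ell_k$ grows at the rate
\begin{equation}\label{eq:square}
(\partial_x+p\,\partial_y)\ell_k=\frac{p^2}{2}-\frac{(p-k)^2}{2}.
\end{equation}
This is at most the energy density $p^2/2$, with equality when $p=k$, and almost everywhere on $\Lambda_K$, the slope is the $k$ that attains the maximum in \eqref{eq:S}. On the other hand, for any smooth function of $(x,y)$, the integral of its rate of growth along a graph does not change under compactly supported changes of the graph. Minimality follows once we replace the maximum by a smooth approximation. The argument takes place in the plane and treats all sets $K$ at once. It needs no perimeter, no stretching, and no jump conditions along the $R_i$.

In \cite{Young}, Theorem~\ref{thm:harmonic} is proved by computing the variation of a smooth graph in a frame that depends on $f$, integrating by parts to remove higher derivatives of $f$, and passing to a limit with the approximation theorem of \cite{CMPSC}. In the fixed frame $\partial_x,\partial_z$, those derivatives never appear, and $B_1$ and $B_2$ are the pointwise derivatives of the energy density. In both of our proofs, the identities that must be extended to nonsmooth graphs are affine in $\nabla_ff$, so ordinary mollification suffices.

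The ingredients have a long history. The function $S_K$ is a potential for Young's calibration, which equals $-\partial_yS_K\cdot X+(1+\partial_xS_K)\cdot Y$ almost everywhere. Proving minimality with a solution of the Hamilton--Jacobi equation, here $\partial_xS+\frac12(\partial_yS)^2=0$, is Carath\'eodory's method \cite{Car}. Envelopes such as \eqref{eq:S} appear in \cite{Hopf65}, and our smoothing is the Hopf--Cole transform \cite{Hopf50}. The mollification argument is the commutator estimate of Constantin, E, and Titi \cite{CET}. The rule for transforming slopes is Lie's prolongation formula \cite[Sec.~2.3]{Olver}, which Golo \cite[Prop.~4.1]{Golo} proved for graphs with continuous intrinsic gradient. Contact variations of the area are computed in \cite{Golo} and \cite{FMV}.

\subsection{Outline of paper}
Section~\ref{sec:prelims} fixes coordinates and contains the mollification lemma. We prove Theorem~\ref{thm:cones} in Section~\ref{sec:cones} and Theorem~\ref{thm:harmonic} in Section~\ref{sec:variation}. These two sections are independent of each other, and neither uses any result of \cite{Young}.

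\section{Preliminaries}\label{sec:prelims}

\subsection{The Heisenberg group}
From now on, $x,y,z$ denote the coordinates
$$[x,y,z]=(x,0,z)\cdot Y^y=\Big(x,y,z+\frac{xy}{2}\Big).$$
We write points of $V_0$ as $(x,z)$ and let $\Pi[x,y,z]=(x,z)$. In these coordinates, the product is $[x,y,z]\cdot[x',y',z']=[x+x',y+y',z+z'-yx']$, the scalings are $[x,y,z]\mapsto[tx,ty,t^2z]$ for $t>0$, and the standard left-invariant fields are
$$X=\partial_x-y\partial_z,\qquad Y=\partial_y,\qquad Z=\partial_z.$$
The \emph{horizontal} vectors are the combinations of $X$ and $Y$. A curve parametrized by $x$ is thus horizontal when $z'=-y$, and its \emph{slope} is $y'$. Rays are horizontal curves of constant slope.

\subsection{Intrinsic graphs}
We have $\Psi_f(x,z)=[x,f(x,z),z]$, so $\Gamma_f$ is the ordinary graph $y=f(x,z)$. It is \emph{entire} if $f$ is defined on all of $V_0$. When $f$ is smooth, $X+pY$ is tangent to $\Gamma_f$ exactly when $p=\nabla_ff$.

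Following \cite{FSSC}, we call $f$ \emph{intrinsic Lipschitz} if there is an $L$ such that
\begin{equation}\label{eq:lip}
|f(x+h,z')-f(x,z)|\le L\Big(|h|+\sqrt{|z'-z+hf(x,z)|}\Big)
\end{equation}
whenever both sides are defined. The definition in \cite{Young} asks that $|y(q)-y(q')|\le\lambda d(q,q')$ for $q,q'\in\Gamma_f$, where $\lambda<1$ and $d$ is the Carnot--Carath\'eodory metric. The two agree, since each says that the points $q^{-1}q'$ avoid some scale-invariant neighborhood of $\{Y^1,Y^{-1}\}$.

By \eqref{eq:lip}, an intrinsic Lipschitz function on an open set $U$ is continuous, hence locally bounded, hence locally $\frac12$--H\"older in the Euclidean metric. There is also a locally bounded function $p=\nabla_ff$ such that
\begin{equation}\label{eq:weak}
\int_U\Big(p\chi+f\partial_x\chi-\frac{f^2}{2}\partial_z\chi\Big)\ud\mu=0\qquad\text{for all }\chi\in C_c^\infty(U);
\end{equation}
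see \cite[Thm.~1.1]{BCSC}. This fact is already needed to define the energy, and it is the only result about intrinsic graphs that we quote.

The following lemma extends identities that are affine in the intrinsic gradient from smooth graphs to intrinsic Lipschitz graphs. It also follows from \cite{CMPSC}, and it is close to the entropy equalities for continuous solutions of balance laws \cite{Daf,ABC}, but the estimate of \cite{CET} gives a direct proof.

\begin{lemma}\label{lem:mollify}
Let $D\subset V_0$ be compact and let $0<M\le\infty$. Let $F,G$ be smooth functions on $\{|y|<M\}\subset\HH$ that vanish outside $\Pi^{-1}(D)$. Consider functions $g$ defined near $D$ with $|g|<M$. If
\begin{equation}\label{eq:affine}
\int_D\big(F\circ\Psi_g+(G\circ\Psi_g)\cdot\nabla_gg\big)\ud\mu=0
\end{equation}
whenever $g$ is smooth, then \eqref{eq:affine} also holds whenever $g$ is intrinsic Lipschitz.
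\end{lemma}

\begin{proof}
Let $p=\nabla_gg$, and let a subscript $\epsilon$ denote convolution with a standard Euclidean mollifier of radius $\epsilon$. Mollifying $\partial_xg-\frac12\partial_z[g^2]=p$ gives
$$\nabla_{g_\epsilon}g_\epsilon=p_\epsilon+\partial_zr,\qquad r=\tfrac12\big((g^2)_\epsilon-(g_\epsilon)^2\big).$$
Near $D$, the oscillation of $g$ on a disc of radius $\epsilon$ is $O(\epsilon^{1/2})$. Hence $\partial_zg_\epsilon=O(\epsilon^{-1/2})$, and since $2r$ is the variance of $g$ with respect to the mollifier, $r=O(\epsilon)$. We apply \eqref{eq:affine} to $g_\epsilon$ and integrate by parts to get
$$\int_D\big(F\circ\Psi_{g_\epsilon}+(G\circ\Psi_{g_\epsilon})\cdot p_\epsilon\big)\ud\mu=\int_Dr\cdot\partial_z[G\circ\Psi_{g_\epsilon}]\ud\mu=O(\epsilon^{1/2}).$$
As $\epsilon\to0$, we have $g_\epsilon\to g$ uniformly on $D$ and $p_\epsilon\to p$ in $L_1(D)$, which gives \eqref{eq:affine}.
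\end{proof}

\section{Energy-minimizing cones and calibrations}\label{sec:cones}

In this section, we give a criterion for minimality in terms of the functions $\ell_k$ and then check it for $\Lambda_K$.

\begin{defn}\label{def:min}
An entire intrinsic Lipschitz graph $\Gamma_f$ is \emph{energy-minimizing} if $E_U(f)\le E_U(g)$ for every bounded open $U\subset V_0$ and every intrinsic Lipschitz $g\from V_0\to\R$ with $\supp(f-g)\subset U$.
\end{defn}

Young also compares the energies of $\Gamma_f\cap W$ and $\Gamma_g\cap W$, where $W\subset\HH$ is a bounded open set containing the closure $Q$ of the region between the two graphs. Definition~\ref{def:min} covers this case. Indeed, wherever $f\ne g$, both $\Psi_f$ and $\Psi_g$ take values in $Q$. So $U=\Psi_f^{-1}(W)$ equals $\Psi_g^{-1}(W)$, and $\supp(f-g)\subset\Psi_f^{-1}(Q)\subset U$.

For $S\in C^\infty(\R^2)$, the rate of growth of $S$ along $\Gamma_g$ is
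$$L_S(g)=(\partial_xS)(x,g)+(\partial_yS)(x,g)\cdot\nabla_gg.$$

\begin{lemma}\label{lem:null}
Let $f,g\from V_0\to\R$ be intrinsic Lipschitz, and let $U$ be a bounded open set containing $\supp(f-g)$. Then $\int_UL_S(f)\ud\mu=\int_UL_S(g)\ud\mu$.
\end{lemma}

\begin{proof}
Choose $T\in C^\infty(\R^2)$ with $\partial_yT=y\,\partial_yS$. If $g$ is smooth, then $L_S(g)=\partial_x[S(x,g)]-\partial_z[T(x,g)]$, so for $\chi\in C_c^\infty(V_0)$,
$$\int_{V_0}\big(\chi L_S(g)+S(x,g)\,\partial_x\chi-T(x,g)\,\partial_z\chi\big)\ud\mu=0.$$
By Lemma~\ref{lem:mollify}, this identity holds for intrinsic Lipschitz functions too. Take $\chi=1$ on $U$ and subtract the identities for $f$ and $g$.
\end{proof}

\begin{prop}\label{prop:calibration}
Let $K\subset\R$ be compact and let $f\from V_0\to\R$ be intrinsic Lipschitz. Suppose that for almost every $v=(x,z)$, the function $k\mapsto\ell_k(x,f(v))$ on $K$ has $\nabla_ff(v)$ as its unique maximum point. Then $\Gamma_f$ is energy-minimizing.
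\end{prop}

\begin{proof}
Let $\nu$ be a probability measure with support $K$, for instance one with atoms on a countable dense subset. Define smooth functions $S_n$ and probability measures $\nu^n_{x,y}$ on $K$ by
$$S_n(x,y)=\frac1n\log\int_Ke^{n\ell_k(x,y)}\ud\nu(k),\qquad \mathrm{d}\nu^n_{x,y}(k)=e^{n\ell_k(x,y)-nS_n(x,y)}\ud\nu(k).$$
The gradient of $S_n$ at $(x,y)$ is the $\nu^n_{x,y}$--average of the gradients of the $\ell_k$. So by \eqref{eq:square}, for any intrinsic Lipschitz $g\from V_0\to\R$ and bounded open $U$,
$$E_U(g)=\int_UL_{S_n}(g)\ud\mu+e_n(g),\qquad e_n(g)=\frac12\int_U\int_K(\nabla_gg-k)^2\ud\nu^n_{x,g}(k)\ud\mu.$$
If $\supp(f-g)\subset U$, then Lemma~\ref{lem:null} gives
$$E_U(g)-E_U(f)=e_n(g)-e_n(f)\ge-e_n(f).$$

It remains to show that $e_n(f)\to0$. Suppose that $k_0$ is the unique maximum point of $k\mapsto\ell_k(x,y)$ on $K$, and let $N$ be an open neighborhood of $k_0$. By compactness, there are a $c>0$ and a neighborhood $N'$ of $k_0$ such that $\ell_k(x,y)\le\ell_{k'}(x,y)-c$ for $k\in K\setminus N$ and $k'\in N'$. Then $\nu^n_{x,y}(K\setminus N)\le e^{-cn}/\nu(N')\to0$. The inner integral in $e_n(f)$ therefore tends to $0$ almost everywhere. It is at most $(\operatorname{diam}K)^2$, so $e_n(f)\to0$ by dominated convergence.
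\end{proof}

To apply this to $\Lambda_K$, we write $\Lambda_K$ as a graph and compute its intrinsic gradient.

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Let $I_0=\R\setminus[-\alpha,\alpha]$ and $\sigma(s)=\sign(s)\sqrt{|s|}$. Define $\varphi\from\R\to\R$ and $f\from V_0\to\R$ by
$$\varphi(s)=\begin{cases}s&s\in K\\ m_i+\sigma\big(\delta_i(s-m_i)\big)&s\in\overline{I_i},\ i\ge0,\end{cases}
\qquad
f(x,z)=\begin{cases}x\,\varphi(-2z/x^2)&x>0\\ \sigma(-2\alpha z)&x\le0.\end{cases}$$
The formulas for $\varphi$ agree at the endpoints $m_i\pm\delta_i\in K$.

We first check that $\Lambda_K=\Gamma_f$. Integrating $z'=-y$, we find that the ray of slope $k$ from the origin satisfies $y=kx$, $-2z=kx^2$, and that the rays leaving $R_i$ at $x=x_0$ satisfy
$$y=m_ix\pm\delta_i(x-x_0),\qquad -2z=m_ix^2\pm\delta_i(x-x_0)^2,\qquad x\ge x_0.$$
For fixed $x\le0$, the cross-section of $\Lambda_K$ is thus the curve $y=\sigma(-2\alpha z)$. For fixed $x>0$, put $s=-2z/x^2$ and $u=(x-x_0)/x$. The cross-section consists of the points where $(s,y/x)=(k,k)$ for some $k\in K$ and the points where
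\begin{equation}\label{eq:param}
(s,y/x)=(m_i\pm\delta_iu^2,\ m_i\pm\delta_iu),
\end{equation}
with $0\le u\le1$ if $i\ge1$ and $u\ge1$ if $i=0$. These pairs form the graph of $\varphi$, so $\Lambda_K=\Gamma_f$. Since $f(tx,t^2z)=tf(x,z)$ for $t>0$, this graph is scale-invariant.

Next we prove \eqref{eq:lip}. We have $|\varphi(s)-\varphi(s')|^2\le2\alpha|s-s'|$ if $s,s'\in K$. The same holds if $s$ and $s'$ lie in a single $\overline{I_i}$, since $|\sigma(s)-\sigma(s')|^2\le2|s-s'|$ and $\delta_i\le\alpha$. Cutting an arbitrary interval $[s,s']$ at its first and last points of $K$, if it has any, we get $|\varphi(s)-\varphi(s')|\le3\sqrt{2\alpha|s-s'|}$. Hence, for all $x,z,z'$,
$$|f(x,z)-f(x,z')|\le6\sqrt{\alpha|z-z'|}.$$
As in \cite{BCSC}, we combine this vertical estimate with a move along a horizontal curve. Each point $[x,y,z]\in\Lambda_K$ lies on a horizontal broken line in $\Lambda_K$ that is defined for all $x$ and has slopes in $[-\alpha,\alpha]$: it follows $R_0$, then possibly another $R_i$, then a ray. For any $h\in\R$, this broken line contains a point $[x+h,y_1,z_1]$ with $|y_1-y|\le\alpha|h|$ and $|z_1-z+hy|\le\alpha h^2/2$. Therefore
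$$|f(x+h,z')-y|\le\alpha|h|+6\sqrt{\alpha|z'-z_1|}\le6\alpha|h|+6\sqrt{\alpha|z'-z+hy|},$$
and $f$ is intrinsic Lipschitz.

Finally, we verify the hypothesis of Proposition~\ref{prop:calibration}. Since $\nabla_ff$ is a function, it suffices to compute it on the open half-planes $x<0$ and $x>0$. For $x<0$, we have $\nabla_ff=-\partial_z[\alpha|z|]=\alpha\sign f$. When $z\ne0$, this is the unique maximum point on $K$ of $\ell_k(x,f)=kf+k^2|x|/2$.

For $x>0$, we have
$$\ell_k(x,f)=\frac x2\big(\varphi(s)^2-(k-\varphi(s))^2\big),$$
so we must show that $\nabla_ff$ is almost everywhere the unique point of $K$ nearest to $\varphi(s)$. The function $\varphi$ fixes $K$, and it is increasing and locally absolutely continuous on each $\overline{I_i}$. In particular, $\int_{I_i}\varphi'=|I_i|$ for $i\ge1$. Summing over the intervals shows that $\varphi$ is an indefinite integral of the function equal to $1$ on $K$ and to $\varphi'$ on each $I_i$. Thus $\varphi$ is locally absolutely continuous on $\R$, and the chain rule in the smooth coordinates $(x,s)$ gives
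$$\nabla_ff=\varphi(s)+2\big(\varphi(s)-s\big)\varphi'(s)\qquad\text{almost everywhere.}$$
If $s\in K$, the right side is $\varphi(s)$, which lies in $K$. If $s\in I_i\setminus\{m_i\}$, then $\varphi'(s)=1/(2u)$ by \eqref{eq:param}, and the right side is
$$m_i\pm\delta_iu\pm\delta_i(1-u)=m_i\pm\delta_i.$$
This is the unique point of $K$ nearest to $\varphi(s)=m_i\pm\delta_iu$. By Proposition~\ref{prop:calibration}, $\Lambda_K$ is energy-minimizing.
\end{proof}

\begin{remark}
If $g$ is locally $\beta$--H\"older and $\nabla_gg$ is locally integrable, the error in the proof of Lemma~\ref{lem:mollify} is $O(\epsilon^{3\beta-1})$. The same proof therefore shows that $\Lambda_K$ minimizes energy among all competitors $g$ that are locally $\beta$--H\"older for some $\beta>\frac13$ and have $\nabla_gg\in L_2^{\mathrm{loc}}$.
\end{remark}

\section{Contact harmonic graphs and the first variation}\label{sec:variation}

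We recall the variations used in \cite{Young}. A potential $\psi\in C^\infty(\HH)$ determines the field $V_\psi=(Y\psi)X-(X\psi)Y+\psi Z$. The Lie derivative of $\mathrm{d}z+y\ud x$ along $V_\psi$ is $Z\psi\cdot(\mathrm{d}z+y\ud x)$, so the local flow $\Phi_t$ of $V_\psi$ sends horizontal vectors to horizontal vectors. To preserve the class of intrinsic graphs, one requires $YY\psi=0$. In our coordinates, this means that $\psi=b+ya$ for smooth functions $a,b$ of $(x,z)$, and then
\begin{equation}\label{eq:field}
V_\psi=a\,\partial_x+b\,\partial_z-(Xb+yXa)\,\partial_y.
\end{equation}

\begin{defn}\label{def:harmonic}
The graph $\Gamma_f$ is \emph{contact harmonic} on $U$ if for all $a,b\in C_c^\infty(U)$, the energy of $\Phi_t(\Gamma_f)$ has derivative zero at $t=0$. The energy is taken over any open set $U'\Subset U$ containing the supports of $a$ and $b$.
\end{defn}

Theorem~\ref{thm:harmonic} will follow from the next formula, which is \cite[Thm.~4.8]{Young}.

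\begin{prop}[First variation formula]\label{prop:fvf}
Let $U\subset V_0$ be bounded and open, let $f$ be intrinsic Lipschitz near $\overline U$ with $|f|<M<\infty$, and let $a,b\in C_c^\infty(U)$. There are $\epsilon,C>0$, depending only on $a$, $b$, and $M$, such that for $|t|\le\epsilon$, the set $\Phi_t(\Gamma_f)$ is the intrinsic graph of a function $f_t$ and
$$\Big|E_U(f_t)-E_U(f)-t\int_U\big(B_1(f,a)+B_2(f,b)\big)\ud\mu\Big|\le C\big(E_U(f)+\mu(U)\big)t^2.$$
\end{prop}

\begin{proof}
Write $\Phi_t=[\xi_t,\eta_t,\zeta_t]$. By \eqref{eq:field}, $\xi_t$ and $\zeta_t$ are independent of $y$, and $\bar\Phi_t=(\xi_t,\zeta_t)$ is the flow of $a\,\partial_x+b\,\partial_z$ on $V_0$. This flow preserves $U$; let $J_t$ be its Jacobian. The support of $V_\psi$ meets the slab $\{|y|\le M\}$ in a compact set, so we can choose $\epsilon$ such that for $|t|\le\epsilon$, the map $\Phi_t$ is defined on the slab and $X\xi_t\ge\frac12$ there. Then $\Phi_t(\Gamma_f)=\Gamma_{f_t}$, where
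\begin{equation}\label{eq:ft}
f_t\circ\bar\Phi_t=\eta_t\circ\Psi_f.
\end{equation}

Let $p=\nabla_ff$. In the rest of the proof, functions on $\HH$ are first differentiated and then composed with $\Psi_f$. We claim that
\begin{equation}\label{eq:slope}
(\nabla_{f_t}f_t)\circ\bar\Phi_t=P_t,\qquad\text{where}\quad P_t=\frac{X\eta_t+p\,Y\eta_t}{X\xi_t}.
\end{equation}
If $f$ is smooth, this holds because $\Phi_t$ sends the horizontal tangent vector $X+pY$ of $\Gamma_f$ to the horizontal tangent vector $(X\xi_t)X+(X\eta_t+p\,Y\eta_t)Y$ of $\Gamma_{f_t}$. In general, changing variables in \eqref{eq:weak} shows that \eqref{eq:slope} is equivalent to the identities
$$\int_U\Big(P_t\cdot\chi\circ\bar\Phi_t+\eta_t\cdot(\partial_x\chi)\circ\bar\Phi_t-\frac{\eta_t^2}{2}\cdot(\partial_z\chi)\circ\bar\Phi_t\Big)J_t\ud\mu=0,\qquad\chi\in C_c^\infty(U).$$
These have the form \eqref{eq:affine}, so Lemma~\ref{lem:mollify} proves the claim.

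It follows that $E_U(f_t)=\int_U\frac12P_t^2J_t\ud\mu$. The integrand is a quadratic polynomial in $p$. Its coefficients are smooth functions of $(t,x,y,z)$ that are independent of $t$ outside a compact subset of the slab. Its second derivative in $t$ is therefore bounded by a multiple of $1+p^2$, with a constant depending only on $a$, $b$, and $M$. By Taylor's theorem, it remains to compute its first derivative at $t=0$, which we denote by a dot.

For a smooth function $w$ of $(x,z)$, we have $Xw=\nabla_fw$ and $(X+pY)Xw=\Delta_fw$. Since $\xi_0=x$, $\eta_0=y$, $\dot\xi=a$, and $\dot\eta=-(Xb+yXa)$, we get
\begin{align*}
\dot P&=-(X+pY)[Xb+yXa]-pXa=-\Delta_fb-f\Delta_fa-2p\nabla_fa,\\
\dot J&=\partial_zb+\partial_xa=\partial_zb+f\partial_za+\nabla_fa.
\end{align*}
The derivative of the integrand is thus
\[
p\dot P+\tfrac12p^2\dot J=B_2(f,b)+fB_2(f,a)-\tfrac32p^2\nabla_fa=B_2(f,b)+B_1(f,a).\qedhere
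\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
Since $a$ and $b$ can be chosen independently, the first statement follows from Proposition~\ref{prop:fvf}, applied to the sets $U'\Subset U$.

Now let $f$ be smooth. By \eqref{eq:ft}, $f_t(v)$ is smooth in $(t,v)$, and $h=\partial_tf_t|_{t=0}$ satisfies
$$h+a\,\partial_xf+b\,\partial_zf=-\nabla_fb-f\nabla_fa.$$
That is, $h=-\nabla_fw-w\,\partial_zf$, where $w=b+fa$. The formal adjoint of $\nabla_f$ is $\nabla_f^*=-\nabla_f+\partial_zf$, and the derivative of $\nabla_{f_t}f_t$ at $t=0$ is $\nabla_fh-h\,\partial_zf=-\nabla_f^*h$, as in \cite[Prop.~4.1]{Young}. Integrating by parts twice,
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}E_{U'}(f_t)\Big|_{t=0}
=-\int_Uh\cdot\nabla_f^2f\ud\mu
&=\int_U(\nabla_fw+w\,\partial_zf)\cdot\nabla_f^2f\ud\mu\\
&=\int_Uw\cdot\big(2\partial_zf\cdot\nabla_f^2f-\nabla_f^3f\big)\ud\mu.
\end{align*}
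As $a$ and $b$ vary, $w$ ranges over all of $C_c^\infty(U)$, and the second statement follows.
\end{proof}

\end{document}
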